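\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nf}{\mathsf{f}}
\newcommand{\ngg}{\mathsf{g}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title{Siegel Brownian motion beyond collisions}
\author{Claude}
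\date{Autonomous unpublished manuscript}
\keywords{Siegel Brownian motion, Dyson Brownian motion, symmetric space, uniqueness in law, strong solution}

\begin{abstract}
Menon and Yu obtained an analogue of Dyson Brownian motion from the equation
\[
\ud Z_t=P_{Z_t}(\ud B_t)+\sqrt{2/\beta}\,P^\perp_{Z_t}(\ud B_t)
\]
on the Siegel half-space, where $P$ and $P^\perp$ project along and across the orbits of a compact group. Their theorem ends at the first collision of eigenvalues, where the coefficients are discontinuous. We prove that for every $\beta\in(0,\infty]$ and every initial point the equation has a global weak solution, unique in law, whose eigenvalues follow their particle system for all time. We then find the exact threshold for strong solvability: from a point without collisions, a strong solution exists if and only if $\beta\ge2$. Both results are proved for all symmetric spaces of noncompact type and their Euclidean analogues. For the Hermitian matrix model of Huang, Inauen and Menon the threshold is $\beta=1$.
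\end{abstract}

\maketitle

\section{Introduction}
\subsection{Outline}
The Siegel half-space $\HH$ is the symmetric space of complex symmetric $n\times n$ matrices $Z$ with $\operatorname{Im}Z\succ0$. The orbits of the stabilizer of $iI$ are labelled by numbers $0\le\sigma^1\le\dots\le\sigma^n$, where $\tanh^2(\sigma^k/2)$ are the eigenvalues of the cross-ratio of $Z$ and $iI$. Menon and Yu~\cite{MY} split a Brownian increment into parts tangent and normal to these orbits and studied
\begin{equation}\label{eq:siegel}
\ud Z_t=P_{Z_t}(\ud B_t)+\sqrt{\frac2\beta}\,P^\perp_{Z_t}(\ud B_t).
\end{equation}
Say that there is a \emph{collision} when two of the $\sigma^k$ coincide or $\sigma^1=0$. The main theorem of~\cite{MY} assumes that there is none at time zero. It states that, until the first collision, $\sigma_t$ has the law of the solution to
\begin{equation}\label{eq:particles}
\ud\sigma^k_t=\frac12\Big(\coth\sigma^k_t+\sum_{l\ne k}\frac{\sinh\sigma^k_t}{\cosh\sigma^k_t-\cosh\sigma^l_t}\Big)\ud t+\sqrt{\frac2\beta}\,\ud W^k_t .
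\end{equation}
Collisions never occur when $\beta\ge2$. They do occur when $\beta<2$, and the projections in~\eqref{eq:siegel} have no limit there.

In this paper we remove both the stopping time and the assumption on the initial point. Equation~\eqref{eq:siegel} determines the law of the whole matrix process for every $\beta$, and~\eqref{eq:particles} holds for all time. However, the nature of the solution changes at $\beta=2$. Below this value the matrix $Z_t$ is no longer a function of the noise that drives it, although~\eqref{eq:particles} still has a strong solution.

We first explain the mechanism in an example. We then review earlier work and state two theorems.

\subsection{Collisions in the simplest model}
Put $c=\sqrt{2/\beta}$ and $Q_z=zz^T/|z|^2$. For concentric spheres in $\R^d$, $d\ge2$, the analogue of~\eqref{eq:siegel} is
\begin{equation}\label{eq:toy}
\ud z_t=\big(I+(c-1)Q_{z_t}\big)\ud B_t .
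\end{equation}
For $c>0$, $|z_t|/c$ is a Bessel process of dimension $1+\beta(d-1)/2$. It reaches zero exactly when $\beta(d-1)<2$. The angle runs on the clock $\int|z_t|^{-2}\ud t$, which diverges as $z_t$ leaves the origin. The direction of departure is therefore forgotten at once. This is why the law can be unique.

Now let $z_t$ and $z'_t$ be driven by the same noise. Let $\phi$ be the angle between $z$ and $z'$, and let $\Pi$ be the orthogonal projection onto a plane containing them. The matrix $Q_{z'}-Q_z$ vanishes on the orthogonal complement of this plane. On the plane it has trace $0$ and determinant $-\sin^2\phi$. Hence
\begin{equation}\label{eq:plane}
(Q_{z'}-Q_z)^2=\sin^2\phi\;\Pi .
\end{equation}
The plane contains $z'-z$. It follows that $|z'_t-z_t|$ is a time change of a \emph{two-dimensional} Bessel process, whatever the value of $d$. Such a process never reaches zero, but it can start there. We will show that when $z_t$ keeps returning to the origin, the time change is fast enough for the two solutions to separate.

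\subsection{Earlier work}
The construction~\eqref{eq:siegel} originates with Huang, Inauen and Menon~\cite{HIM}, who used it on Hermitian matrices to obtain Dyson Brownian motion up to the first collision. Mundo~\cite{Mu} has recently extended it to symmetric spaces, obtaining radial Dunkl and Heckman--Opdam processes. Thus the form of the radial equation below is not new. The radial equations themselves are known to be strongly well posed for all positive multiplicities, and the criterion for collisions is also known; see C\'epa and L\'epingle~\cite{CL}, Schapira~\cite{Sc} and Demni~\cite{De}. Our subject is the equation upstairs, at and after collisions.

For~\eqref{eq:toy} with $c>0$, uniqueness in law is a special case of a theorem of Georgiou, Mijatovi\'c and Wade~\cite{GMW}. They use excursion theory at the single singular point and the rapid spinning described above. We borrow the idea of rapid spinning, and the idea of conditioning on the radial path from Liao~\cite{Li}. In higher rank the singular set has many strata, and we replace excursion theory by an energy inequality.

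Strong solutions for a class of discontinuous coefficients that includes~\eqref{eq:toy}, with $d\ge3$ and $c$ close to $1$, are constructed by Boutiah and Kinzebulatov~\cite{BK}, following work of Krylov. In the other direction, \cite{GMW} gives examples without pathwise uniqueness in which a rotated solution solves the same equation with the same noise. That mechanism is absent here, since rotating a solution of~\eqref{eq:toy} also rotates its noise. Strong solvability also fails for certain degenerate planar equations~\cite{CR} and certain critical drifts~\cite{LZ}. Our general strategy, to obtain two distinct solutions as a limit of nearby ones, goes back to Barlow~\cite{Ba}; see also the splitting flows of Le Jan and Raimond~\cite{LR}.

To our knowledge, uniqueness in law through collisions is new in higher rank, and the nonexistence theorem is new even for~\eqref{eq:toy}. (We have been able to consult~\cite{Mu} only in part.)

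\subsection{The model and the main results}
Let $\mathfrak g=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra without compact ideals. Let $G$ be the adjoint group and $K$ the compact connected subgroup with Lie algebra $\fk$. We use the inner product on $\mathfrak g$ given by a positive multiple of the Killing form, with its sign reversed on $\fk$. The manifold $\MM$ is either the symmetric space $G/K$ or the Euclidean space $\fp$. We set $\sn t=\sinh t$ in the first case and $\sn t=t$ in the second. The exponential map identifies $G/K$ with $\fp$, so that in both cases $K$ acts linearly on $\MM=\fp$.

Fix a maximal abelian subspace $\fa\subset\fp$ and an open Weyl chamber $\fa_+$. Sums over $\alpha$ run over the positive roots, whose multiplicities are $m_\alpha$. The orbit of $x$ meets $\overline{\fa_+}$ in exactly one point $\sigma(x)$. We call $x$ \emph{regular} if $\sigma(x)\in\fa_+$ and \emph{singular} otherwise. Up to a constant, the logarithm of the volume of the orbit of $H\in\fa_+$ is the entropy
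\[
S(H)=\sum_\alpha m_\alpha\log\sn\alpha(H).
\]
Put $\bar m_\alpha=m_\alpha+m_{2\alpha}$, with $m_{2\alpha}=0$ if $2\alpha$ is not a root, and let
\[
m_*=\min\{\bar m_\alpha:\alpha\text{ simple}\}.
\]

At a regular point let $P$ and $P^\perp$ be the orthogonal projections onto the tangent and normal spaces of the orbit, and put
\[
\Sigma=P+cP^\perp,\qquad c=\sqrt{2/\beta}\in[0,\infty).
\]
At singular points put $\Sigma=I$. Let $E=(E_1,\dots,E_N)$ be any smooth orthonormal frame on $\MM$. A \emph{weak solution} is a continuous adapted process $X_t\in\MM$, $t\ge0$, together with a Wiener process $B_t\in\R^N$ for the same filtration, such that for every $f\in C^\infty(\MM)$
\begin{equation}\label{eq:sde}
\ud f(X_t)=\langle\nabla f,\Sigma E\,\ud B_t\rangle+Lf\,\ud t,\qquad Lf=\tfrac12\Tr(\Sigma^2\nabla^2f).
\end{equation}
On the regular set this reads $\ud X=\sum_i(V_i\circ\ud B^i-\frac12\nabla_{V_i}V_i\,\ud t)$ with $V_i=\Sigma E_i$, which is the It\^o convention of~\cite[\S2]{MY}. The frame used in~\cite{MY} is adapted to the orbits and does not extend to singular points, but it leads to the same operator $L$.

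\begin{theorem}\label{thm1}
Let $\beta\in(0,\infty]$ and let $x\in\MM$ be arbitrary.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:sde} has a weak solution with $X_0=x$. The law of $X$ is unique. It is independent of the frame, depends continuously on $(x,\beta)$, and has the strong Markov property.
\item[(ii)] Every weak solution is regular at almost every time. There is a Wiener process $W_t$ in $\fa$ such that $\sigma_t=\sigma(X_t)$ is the unique strong solution in $\overline{\fa_+}$, with locally integrable drift, of
\begin{equation}\label{eq:radial}
\ud\sigma_t=\tfrac12\nabla S(\sigma_t)\,\ud t+c\,\ud W_t,\qquad 0\le t<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Fix any smooth orthonormal frame $E$.
\begin{enumerate}
\item[(i)] If $\beta m_*\ge2$ and $X_0$ is regular, then pathwise uniqueness holds for~\eqref{eq:sde} and the solution is strong.
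\item[(ii)] If $\beta m_*<2$, then for every initial point and every $T>0$, there is no weak solution for which $X|_{[0,T]}$ is a measurable function of $B$. In particular there is no strong solution, and pathwise uniqueness fails on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\HH$ the positive roots are $\sigma^k$ and $(\sigma^l\pm\sigma^k)/2$, $k<l$, each of multiplicity one. Equation~\eqref{eq:radial} is then~\eqref{eq:particles}, and the threshold is $\beta=2$. The model of~\cite{HIM}, once the trace is split off, is the Euclidean case for $\mathfrak{sl}(n,\mathbb C)$. There $m_*=2$ and the threshold is $\beta=1$. Equation~\eqref{eq:toy} is the Euclidean case for $\mathfrak{so}(d,1)$. From $z_0\neq0$ it has a strong solution if and only if $c^2\le d-1$.
\end{remark}

\begin{remark}
The choice $\Sigma=I$ on the singular set serves only to exclude solutions that stick there. Any other choice gives the same results among solutions that spend zero time in that set.
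\end{remark}

\begin{remark}
Theorem~\ref{thm2}(i) follows from the known absence of collisions, and is included to show that (ii) is sharp. We do not decide pathwise uniqueness from a singular initial point when $\beta m_*\ge2$.
\end{remark}

Section~\ref{sec:background} collects background. The theorems are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}. The criterion for collisions is proved in Section~\ref{sec:collision}.

\section{Background: polar coordinates and weak solutions}\label{sec:background}
\subsection{Outline}
We recall standard facts about symmetric spaces from~\cite{He1,He2}, describe a neighbourhood of a singular orbit, and list the results on SDE that we use. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Polar coordinates}
Let $K_+$ be the centralizer of $\fa$ in $K$. There are orthogonal decompositions $\fk=\operatorname{Lie}(K_+)\oplus\bigoplus_\alpha\fk_\alpha$ and $\fp=\fa\oplus\bigoplus_\alpha\fp_\alpha$. For $H\in\fa$, the map $\operatorname{ad}H:\fk_\alpha\to\fp_\alpha$ is $\alpha(H)$ times an isometry. Choose an orthonormal basis $U_{\alpha,j}$, $1\le j\le m_\alpha$, of $\fk_\alpha$.

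The regular set is $K/K_+\times\fa_+$. At $k\cdot H$ the normal space to the orbit is tangent to the totally geodesic flat $k\cdot\fa$. The curves $k\exp(tU_{\alpha,j})\cdot H$ have orthogonal velocities of length $\sn\alpha(H)$. Therefore $L=\frac12\Delta+\frac12(c^2-1)\Delta_\fa$, and the polar form of the Laplacian gives
\begin{equation}\label{eq:polar}
L=\frac{c^2}2\Delta_\fa+\frac12\nabla S\cdot\nabla_\fa+\frac12\sum_{\alpha,j}\frac{U_{\alpha,j}^2}{\sn^2\alpha(H)} .
\end{equation}
Here the $U_{\alpha,j}$ act on $f(k\cdot H)$ as left-invariant vector fields in $k$.

The map $\sigma$ is $1$-Lipschitz, both for the metric of $\MM$ and for the Euclidean metric of $\fp$. For $\xi\in\fa$ put $\sigma^\xi(x)=\langle\xi,\sigma(x)\rangle$. At a regular point, $\xi\mapsto\nabla\sigma^\xi$ is an isometry of $\fa$ onto the normal space. If $\xi\in\fa_+$, then
\begin{equation}\label{eq:max}
\sigma^\xi(x)=\max_{k\in K}\langle k\cdot\xi,x\rangle ,
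\end{equation}
so that $\sigma^\xi$ is convex on $\fp$.

\subsection{Faces of the chamber}
The closed chamber is the disjoint union of its relatively open faces $F$, one for each set of simple roots required to vanish. The open chamber counts as a face. The star $\St F$ is the set of $H\in\overline{\fa_+}$ at which every simple root that is positive on $F$ is positive. It is relatively open in $\overline{\fa_+}$.

All points of $F$ have the same stabilizer $K_F$, which is generated by $K_+$ and the sets $\exp\fk_\alpha$ with $\alpha|_F=0$. In particular, the stabilizer of any point of $\St F$ is contained in $K_F$.

\begin{lemma}\label{lem:slice}
The set $K\cdot\St F$ is open. On it, the map $k\cdot H\mapsto kK_F$ and the functions $\sigma^\xi$, $\xi\in\operatorname{span}F$, are smooth. The set $K\cdot F$ is a submanifold of codimension $\dim\fa-\dim F+\sum_{\alpha|_F=0}m_\alpha$.
\end{lemma}

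\begin{proof}
Let $\fp_F=\fa\oplus\bigoplus_{\alpha|_F=0}\fp_\alpha$. The orbit space of $K_F$ on $\fp_F$ is the cone on which the simple roots vanishing on $F$ are nonnegative. Since $\St F$ is relatively open in this cone, $\Omega=K_F\cdot\St F$ is open in $\fp_F$.

Consider the map $K\times_{K_F}\Omega\to\fp$, $[k,w]\mapsto k\cdot w$, between manifolds of equal dimension. It is injective because stabilizers of points of $\St F$ lie in $K_F$. Its differential at $[1,H]$, $H\in\St F$, is onto because $[\fk_\alpha,H]=\fp_\alpha$ when $\alpha|_F\ne0$. By equivariance it is a diffeomorphism onto the open set $K\cdot\St F$. Under this identification the first map is the bundle projection, $\sigma^\xi$ is $[k,w]\mapsto\langle\xi,w\rangle$, and $K\cdot F$ is $K/K_F\times F$.
\end{proof}

\subsection{Weak solutions}
In linear coordinates on $\fp$, equation~\eqref{eq:sde} is an It\^o equation with diffusion coefficient $\Sigma E$ and drift $-\frac12\Gamma^k_{ij}(\Sigma EE^T\Sigma^T)^{ij}$. These coefficients are locally bounded, and they are smooth on the regular set. We use three classical results.
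\begin{enumerate}
\item[(P1)] An It\^o equation with bounded measurable coefficients and uniformly nondegenerate diffusion has a weak solution \cite[\S2.6]{Kr}.
\item[(P2)] For locally bounded measurable coefficients, weak solutions correspond to solutions of the martingale problem. A solution conditioned on its past at a bounded stopping time continues as a solution. If solutions exist from every point and their one-time marginals are unique, then the law is unique and strong Markov \cite[\S5.4]{KS}.
\item[(P3)] Two weak solutions can be realized on one filtered space with the same Wiener process, conditionally independent given that process. Pathwise uniqueness implies that every weak solution is strong and that its law is unique (Yamada--Watanabe, \cite[\S5.3.D]{KS}).
\end{enumerate}

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}
The proof has three parts. We first show that collisions add no boundary term to the radial equation. The estimates from this step also give existence. Finally, we condition on the radial path and expand the law of the angular part in representations of $K$. The coefficients satisfy a dissipative linear equation, and we show that it remains dissipative across collisions.

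\subsection{The radial process}
Let $T_\rho$ be the first time that $|X_t|\ge\rho$, and put
\[
\Upsilon(x)=\sum_\alpha\frac1{\alpha(\sigma(x))}\in(0,\infty].
\]

\begin{lemma}\label{lem:radial}
Theorem~\ref{thm1}(ii) holds for every weak solution. Moreover,
\begin{equation}\label{eq:apriori}
\PP(T_\rho\le t)\le\frac{C_t}{\rho^2},\qquad \E\int_0^{t\wedge T_\rho}\Upsilon(X_s)\,\ud s\le C_{t,\rho}.
\end{equation}
The constants are uniform for $c$ and $X_0$ in bounded sets, and these two bounds use the equation only up to time $T_\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slice}, the singular set is covered by countably many sets $\{f=0,\ \nabla f\ne0\}$ with $f$ smooth. The occupation times formula gives
\[
\int 1_{\{f(X_t)=0\}}|\Sigma\nabla f|^2\,\ud t=0 .
\]
Since $\Sigma=I$ at singular points, $X_t$ is regular for almost every $t$. By~\eqref{eq:polar} we have $L|x|^2\le C(1+|x|)$ on the regular set. This gives the first bound in~\eqref{eq:apriori}.

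Fix $\xi\in\fa_+$. Let $u=\sigma^\xi$, and let $u_\eps$ be its convolution on $\fp$ with a mollifier supported in the ball of radius $\eps$. By~\eqref{eq:max} the functions $u_\eps$ are convex and uniformly Lipschitz. Thus $Lu_\eps\ge-C$ on $\{|x|\le\rho\}$, and It\^o's formula gives $\E\int_0^{t\wedge T_\rho}Lu_\eps\,\ud s\le C$. At regular points,
\[
Lu_\eps\to Lu=\tfrac12\langle\xi,\nabla S\rangle\ge\tfrac12\sum_\alpha \frac{m_\alpha\alpha(\xi)}{\alpha(\sigma)}\ge\frac\Upsilon C .
\]
Fatou's lemma now gives the second bound in~\eqref{eq:apriori}.

The Euclidean gradient of $u$ at a regular point $k\cdot H$ is $k\cdot\xi$. Hence the Euclidean Hessian has eigenvalues $0$ and $\alpha(\xi)/\alpha(H)$, and $|D^2u|\le C\Upsilon$. We claim that $|D^2u_\eps|\le C\Upsilon$ as well. Suppose first that $\alpha(\sigma(x))\ge2|\alpha|\eps$ for all $\alpha$. Then $\Upsilon\le2\Upsilon(x)$ on the $\eps$-ball around $x$, and we average the bound on $D^2u$. Otherwise $|D^2u_\eps(x)|\le C/\eps\le C\Upsilon(x)$. This proves the claim.

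We may therefore let $\eps\to0$ in It\^o's formula by dominated convergence. Since $\Sigma\nabla\sigma^\xi=c\nabla\sigma^\xi$, we obtain
\[
\ud\sigma^\xi(X_t)=c\,\langle\nabla\sigma^\xi,E\,\ud B_t\rangle+\tfrac12\langle\xi,\nabla S(\sigma_t)\rangle\,\ud t .
\]
Define $W$ by $\langle\xi,\ud W_t\rangle=\langle\nabla\sigma^\xi,E\,\ud B_t\rangle$. It is a Wiener process by L\'evy's theorem. Since $\fa_+$ spans $\fa$, equation~\eqref{eq:radial} follows.

Finally, $S$ is concave on $\fa_+$. Two solutions of~\eqref{eq:radial} with the same $W$ thus satisfy
\[
\frac{\ud}{\ud t}|\sigma_t-\sigma'_t|^2=\langle\sigma_t-\sigma_t',\nabla S(\sigma_t)-\nabla S(\sigma_t')\rangle\le0 .
\]
By (P3), $\sigma$ is a function of $W$ and its law is unique.
\end{proof}

\subsection{Existence}
\begin{lemma}\label{lem:limit}
Suppose that $c_n\to c$ and $x_n\to x$. Let $(X^n,B^n)$ solve~\eqref{eq:sde} with parameter $c_n$ and initial point $x_n$, at least until time $T_{\rho_n}$, where $\rho_n\to\infty$. Then the laws are tight, and every limit point is a weak solution with parameter $c$ and initial point $x$. The same holds for pairs of solutions driven by a common Wiener process.
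\end{lemma}

\begin{proof}
Tightness follows from the first bound in~\eqref{eq:apriori} and the local boundedness of the coefficients. Realize a convergent subsequence so that it converges almost surely. The function $\Upsilon$ is lower semicontinuous. By the second bound in~\eqref{eq:apriori} and Fatou's lemma, the limit $X_t$ is regular for almost every $t$.

At these times the coefficients evaluated at $X^n_t$ converge to those at $X_t$. By bounded convergence, the martingale problem for the joint process $(X,B)$ passes to the limit, and it is equivalent to~\eqref{eq:sde}. The argument for $(X,X',B)$ is the same.
\end{proof}

Let $c>0$. Outside the ball of radius $n$, replace the diffusion coefficient by the identity and the drift by zero. Then (P1) and Lemma~\ref{lem:limit} give a weak solution from every point. For $c=0$, apply Lemma~\ref{lem:limit} with $c_n=1/n$.

\subsection{The angular part}
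Let $\pi$ be a unitary representation of $K$ on a finite-dimensional space $V$. Let $\Pi_F$ and $\Pi_+$ be the orthogonal projections onto the vectors fixed by $K_F$ and $K_+$. Define
\[
C_\alpha=-\sum_j\pi(U_{\alpha,j})^2,\qquad \cA(H)=\frac12\sum_\alpha\frac{C_\alpha}{\sn^2\alpha(H)} .
\]
Each $C_\alpha$ is nonnegative and commutes with $\pi(K_+)$. Its kernel consists of the vectors annihilated by $\fk_\alpha$. The description of $K_F$ therefore gives
\begin{equation}\label{eq:gap}
C_\alpha\Pi_F=0\ \text{ if }\alpha|_F=0,\qquad \sum_{\alpha|_F=0}C_\alpha\ge\frac1C(\Pi_+-\Pi_F).
\end{equation}
In particular, $\cA(H)\Pi_F$ extends continuously to $H\in\St F$.

For $H\in F$ put $\Theta(k\cdot H)=\pi(k)\Pi_F$. This defines a bounded measurable function on all of $\MM$. On $K\cdot\St F$ we have $\Theta(k\cdot H)\Pi_F=\pi(k)\Pi_F$, which is smooth by Lemma~\ref{lem:slice}. By~\eqref{eq:polar}, at regular points
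\begin{equation}\label{eq:Ltheta}
L(\Theta\Pi_F)=-\Theta\,\cA(\sigma)\,\Pi_F .
\end{equation}

Given a weak solution, fix a regular conditional distribution of the path $X$ given the whole path $\sigma$. Use it to define
\[
\psi_t=\E[\Theta(X_t)\mid\sigma]
\]
simultaneously for all $t$. Note that $\psi_t=\psi_t\Pi_F$ whenever $\sigma_t\in F$.

\begin{lemma}\label{lem:ode}
Almost surely, for every face $F$ and every interval $[s,t]$ on which $\sigma$ stays in $\St F$,
\begin{equation}\label{eq:ode}
\psi_t\Pi_F-\psi_s\Pi_F=-\int_s^t\psi_u\,\cA(\sigma_u)\,\Pi_F\,\ud u .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\St F$ be compact. Choose a smooth compactly supported $f$ that equals $\Theta\Pi_F$ near $K\cdot\mathcal K$, and put
\[
\Xi_t=\int_0^t1_{\mathcal K}(\sigma_u)\,\langle\nabla f,\Sigma E\,\ud B_u\rangle .
\]
The function $\Theta\Pi_F$ is constant in the directions normal to the orbits. Hence the square-integrable martingale $\Xi$ has zero covariation with $W$. Every square-integrable function of $W$ is a constant plus a stochastic integral against $W$, so $\E[\Xi_t\mid W]=0$. Since $\sigma$ is a function of $W$, we also have $\E[\Xi_t\mid\sigma]=0$.

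On the event that $\sigma$ stays in $\mathcal K$ during $[s,t]$, equation~\eqref{eq:Ltheta} gives
\[
\Theta(X_t)\Pi_F-\Theta(X_s)\Pi_F=\Xi_t-\Xi_s-\int_s^t\Theta(X_u)\cA(\sigma_u)\Pi_F\,\ud u .
\]
This event is determined by $\sigma$. Conditioning gives~\eqref{eq:ode} for rational $s,t$ and for a countable exhaustion of $\St F$ by sets $\mathcal K$. By dominated convergence, both sides of~\eqref{eq:ode} are continuous in $s$ and $t$ while $\sigma$ remains in $\St F$. This extends the identity to all such intervals.
\end{proof}

The coefficients of $X$ are locally bounded and $\sigma$ is Lipschitz. L\'evy's modulus of continuity thus gives, almost surely and locally uniformly in $t$,
\begin{equation}\label{eq:levy}
|\sigma_{t+h}-\sigma_t|^2\le C\,h\log(1/h),\qquad 0<h\le\tfrac12,
\end{equation}
with a random constant. The next lemma is deterministic. The norm is the Hilbert--Schmidt norm.

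\begin{lemma}\label{lem:energy}
Let $\sigma$ be a path in $\overline{\fa_+}$ that satisfies~\eqref{eq:levy} and lies in $\fa_+$ at almost every time. Let $\psi$ be bounded and measurable, with $\psi_t=\psi_t\Pi_F$ when $\sigma_t\in F$, and assume~\eqref{eq:ode}. Then for all $s\le t$,
\begin{equation}\label{eq:energy}
\|\psi_t\|^2+2\int_s^t\Tr\big(\psi_u\cA(\sigma_u)\psi_u^*\big)\,\ud u\le\|\psi_s\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We prove~\eqref{eq:energy} for intervals on which $\sigma$ stays in $\St F$, by induction on the codimension of $F$. This suffices, since $\St\{0\}=\overline{\fa_+}$. For $F=\fa_+$, equality holds by~\eqref{eq:ode}. Note that if~\eqref{eq:energy} holds on two adjacent intervals, then it holds on their union.

Now let $F\ne\fa_+$. The set $\mathcal T=\{u\in[s,t]:\sigma_u\in F\}$ is closed and has measure zero. By~\eqref{eq:ode}, $\psi_u\Pi_F$ is absolutely continuous on $[s,t]$. The set $\St F\setminus F$ is covered by the stars of faces of smaller codimension. By induction and compactness, \eqref{eq:energy} holds on every closed subinterval that avoids $\mathcal T$.

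Next let $[s_0,t_0]$ be a subinterval whose interior avoids $\mathcal T$. If $t_0\in\mathcal T$, then
\[
\|\psi_{t_0}\|=\lim_{u\uparrow t_0}\|\psi_u\Pi_F\|\le\liminf_{u\uparrow t_0}\|\psi_u\| ,
\]
so the inequality extends to the right endpoint. Suppose that $s_0\in\mathcal T$. Since $\psi$ is bounded, \eqref{eq:energy} shows that $\Tr(\psi\cA\psi^*)$ is integrable to the right of $s_0$. On the other hand, \eqref{eq:gap} and~\eqref{eq:levy} give, at $u=s_0+h$ with $h$ small,
\[
\Tr\big(\psi_u\cA(\sigma_u)\psi_u^*\big)\ge\frac{\|\psi_u(I-\Pi_F)\|^2}{C\,h\log(1/h)} .
\]
The function $1/(h\log(1/h))$ is not integrable at zero. Hence $\psi_u(I-\Pi_F)\to0$ along some sequence $u\downarrow s_0$, and $\psi_u\to\psi_{s_0}$ along that sequence. Thus~\eqref{eq:energy} holds on $[s_0,t_0]$.

It remains to treat $[\min\mathcal T,\max\mathcal T]$. The function $\|\psi_u\Pi_F\|^2$ is absolutely continuous, and it equals $\|\psi_u\|^2$ on $\mathcal T$. Since $\mathcal T$ is null, its increment over this interval is the sum of its increments over the complementary intervals of $\mathcal T$. Summing~\eqref{eq:energy} over those intervals completes the induction.
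\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (ii) and existence have been proved. Let $X^1$ and $X^2$ be weak solutions from the same point. Their radial paths have the same law. For almost every such path, Lemma~\ref{lem:energy} applies to $\psi^1-\psi^2$, which vanishes at $t=0$. Hence $\psi^1_t=\psi^2_t$ for all $t$ and for each of the countably many irreducible representations $\pi$.

If $\sigma_t\in F$, then $X^i_t$ lies in the orbit $K\cdot\sigma_t\cong K/K_F$. By the Peter--Weyl theorem, the entries of the matrices $\pi(k)\Pi_F$ span a dense subspace of $C(K/K_F)$. So $X^1_t$ and $X^2_t$ have the same conditional law given $\sigma$, and therefore the same law.

Uniqueness in law and the strong Markov property follow from (P2). The martingale problem for $L$ does not involve the frame. Continuity in $(x,\beta)$ follows from uniqueness and Lemma~\ref{lem:limit}.
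\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}
Fix a simple root $\alpha$ with $\beta\bar m_\alpha<2$. Let $F$ be the face on which $\alpha$ is the only vanishing simple root. By Lemma~\ref{lem:slice}, $\NN=K\cdot F$ has codimension $d=1+\bar m_\alpha$, and our assumption reads
\begin{equation}\label{eq:mu}
\mu:=\tfrac12\big(c^2-(d-1)\big)>0 .
\end{equation}
In particular $c>1$. The main step is the following.

\begin{proposition}\label{prop:split}
For every $x_0\in\NN$ there are two weak solutions $X,X'$ from $x_0$, driven by the same Wiener process, such that almost surely $X$ and $X'$ differ on every interval $[0,T]$, $T>0$.
\end{proposition}

We first show that the motion normal to $\NN$ is a perturbation of~\eqref{eq:toy}. We then use a Lyapunov function to prove that solutions started at distance $1/n$ reach a fixed distance, with a probability that is bounded below uniformly in $n$.

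\subsection{Coordinates near a wall}
Choose a smooth orthonormal frame $\nu_1,\dots,\nu_d$ of the normal bundle of $\NN$ near $x_0$. We use Fermi coordinates $(y,z)\mapsto\exp_y(\sum z^i\nu_i)$, centred at $x_0$, on a small set $\{|y|\le2\rho_0,\ |z|\le2\rho_0\}$. In rank one the variable $y$ is absent. In this chart the singular set is $\{z=0\}$. The distance to $\NN$ is $r=|z|$, and $\nabla r=(z/r)\cdot\partial_z$.

\begin{lemma}\label{lem:normal}
Off $\NN$, all coefficients of~\eqref{eq:sde} in this chart are affine functions of $Q_z$ that depend smoothly on $(y,z)$. The diffusion coefficient of $z$ is the $d\times N$ matrix
\[
\nf=\big(I+(c-1)Q_z\big)e+\ell ,
\]
where $e$ and $\ell$ are smooth, $ee^T=I+O(r)$ and $\ell=O(r)$.
\end{lemma}

\begin{proof}
We have $r\ge\alpha(\sigma)/|\alpha|$ because $\sigma$ is $1$-Lipschitz. Moving along a straight segment in a flat gives the opposite inequality. Thus $r=\alpha(\sigma)/|\alpha|$. If $\{\xi_j\}$ is an orthonormal basis of $\ker\alpha$, then
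\[
P^\perp=\nabla r\otimes\nabla r+P_0,\qquad P_0=\sum_j\nabla\sigma^{\xi_j}\otimes\nabla\sigma^{\xi_j},
\]
and $P_0$ is smooth by Lemma~\ref{lem:slice}. The first assertion follows, since $\Sigma=I+(c-1)P^\perp$ and $\Sigma^2=I+(c^2-1)P^\perp$.

The formula for $\nf$ holds with $e=\ud z\circ E$ and $\ell=(c-1)\,\ud z\circ P_0E$. On $\NN$ the forms $\ud z^i$ are orthonormal, so $ee^T=I$ there. Off $\NN$ we have $\langle\nabla\sigma^{\xi_j},\nabla r\rangle=0$. Letting $r\to0$ in every normal direction shows that $\nabla\sigma^{\xi_j}$ is tangent to $\NN$ at points of $\NN$. Hence $\ell=0$ on $\NN$.
\end{proof}

\subsection{The two-point motion}
Let $X=(y,z)$ and $X'=(y',z')$ be solutions with the same noise, both in the chart. Using Euclidean norms in these coordinates, put
\begin{gather*}
\zeta=z'-z,\qquad a=|\zeta|,\qquad D=|X'-X|,\qquad R=\sqrt{r^2+a^2},\\
\eps=\frac{DR}a,\qquad A=\frac{|z\wedge\zeta|^2}{R^2a^2}.
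\end{gather*}
Then $a\le D\le\eps$, $r\le R\le\eps$ and $0\le A\le1$. The quantity $\eps$ will bound the deviation from the model~\eqref{eq:toy}. The quantity $A$ measures the failure of $z$ and $z'$ to be collinear.

For a smooth function $U$ of the pair on $\{a>0\}$, define $\nn(U)$ and $\LL U$ by
\[
\ud U=R^{-1}\nn(U)\,\ud B_t+R^{-2}\LL U\,\ud t .
\]
It\^o's formula takes the form
\begin{align*}
\LL f(U)&=f'(U)\LL U+\tfrac12f''(U)|\nn(U)|^2,\\
\LL(U_1U_2)&=U_1\LL U_2+U_2\LL U_1+\nn(U_1)\cdot\nn(U_2).
\end{align*}
We write $q=|\nn(\log a)|^2$. From now on, constants do not depend on the pair of solutions.

\begin{lemma}\label{lem:two}
At almost every time at which $a>0$ and $\eps\le1$, the vectors $\nn(\log a)$, $\nn(\log R)$ and $\nn(A)$ are bounded by $C$, and
\begin{align}
|\LL\log a|&\le C\eps,\label{eq:a}\\
\LL\log R&\le-\mu+C(a/R+\eps),\label{eq:R}\\
|\LL\log D|+|\nn(\log D)|&\le C(a/D+\eps),\label{eq:D}\\
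\LL A&\ge1-C\sqrt{q+\eps}.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
At almost every time $z$ and $z'$ are nonzero. Let $\phi$ be the angle between them, and put $\varkappa=R^2\sin^2\phi/a^2$. The distance from $z$ to the line spanned by $z'$ is $r\sin\phi\le a$, so $\varkappa\le2$. Also $|z\wedge\zeta|=r|z'|\sin\phi$ and $|z'|\le\sqrt2R$, so $A\le2\varkappa$.

By~\eqref{eq:plane}, $|Q_{z'}-Q_z|\le Ca/R$. By Lemma~\ref{lem:normal}, the drift and the diffusion coefficient of $X'-X$ are then both $O(a/R+D)$. It\^o's formula for $\log D$ gives~\eqref{eq:D}.

The same lemma gives
\[
\frac{\ud z}R=\frac{\nf\,\ud B}R+\frac{O(\eps)}{R^2}\ud t,\qquad
\frac{\ud\zeta}a=\frac{\ngg\,\ud B}R+\frac{O(\eps)}{R^2}\ud t,
\]
where $\ngg=(c-1)(R/a)(Q_{z'}-Q_z)e+O(\eps)$. Both $\nf$ and $\ngg$ are bounded. Using~\eqref{eq:plane} again,
\begin{equation}\label{eq:cov}
\nf\nf^T=I+(c^2-1)Q_z+O(\eps),\qquad \ngg\ngg^T=(c-1)^2\varkappa\,\Pi+O(\eps).
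\end{equation}
Here $\Pi$ has trace $2$ and fixes $\hat\zeta=\zeta/a$. Hence
\[
\LL\log a=\tfrac12\Tr\ngg\ngg^T-|\hat\zeta^T\ngg|^2+O(\eps)=O(\eps),
\]
which is~\eqref{eq:a}. We also find $q=|\hat\zeta^T\ngg|^2=(c-1)^2\varkappa+O(\eps)$. Since $c\ne1$, this implies
\begin{equation}\label{eq:small}
A+|\ngg|^2\le C(q+\eps).
\end{equation}

Next, $\nn(\log R)$ is bounded, and~\eqref{eq:cov} gives
\[
\LL\log R=\tfrac12\Tr\nf\nf^T-\frac{|z^T\nf|^2}{R^2}+O\Big(\frac aR+\eps\Big)=\frac{c^2+d-1}2-c^2+O\Big(\frac aR+\eps\Big).
\]
This is~\eqref{eq:R}.

Finally, write $A=|\omega|^2$ with $\omega=z\wedge\zeta/(Ra)$. For $i+j\le2$ we have $|\partial_z^i\partial_\zeta^j\omega|\le CR^{-i}a^{-j}$. Hence $\nn(\omega)$ and $\LL\omega$ are bounded, and so is $\nn(A)$. Taking wedge products column by column,
\[
\nn(\omega)=\nf\wedge\hat\zeta+\frac zR\wedge\ngg-\omega\otimes\nn(\log R+\log a).
\]
By~\eqref{eq:small}, the last two terms are $O(\sqrt{q+\eps})$. Since $c>1$, the first satisfies
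\[
|\nf\wedge\hat\zeta|^2=\Tr\big((I-\hat\zeta\hat\zeta^T)\nf\nf^T\big)\ge d-1-C\eps\ge1-C\eps .
\]
Now~\eqref{eq:A} follows from $\LL A=|\nn(\omega)|^2+2\langle\omega,\LL\omega\rangle$ and~\eqref{eq:small}.
\end{proof}

\subsection{A Lyapunov function}
In the model~\eqref{eq:toy}, $\log a$ is exactly a local martingale. Here it has a drift of order $\eps$. We must therefore keep $R/a$ from becoming too large, and keep $a$ from becoming too small compared with $D$. For a parameter $p\in(0,\frac14]$, put $\kappa=p^2$ and $\gamma=\kappa/2$, and monitor these two dangers by
\[
Y=D^{2\kappa}(R/a)^p,\qquad J=D^\kappa\log(1/a).
\]
For small $\eta>0$ define the region
\[
\mathcal G_\eta=\{a>0,\ D<\eta,\ Y<1,\ J<\tfrac12,\ |y|<\rho_0\}.
\]
In this region $R/a\le D^{-2p}\le D^{-1/2}$. Therefore
\begin{equation}\label{eq:eps}
R\le\eps\le D^{1/2}\le\eta^{1/2},
\end{equation}
and both points lie in the interior of the chart when $\eta$ is small.

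\begin{lemma}\label{lem:lyap}
There are positive constants $p,\vartheta,\vartheta',\eta_0$ such that
\[
\Psi=J-J^2+\vartheta'Y-a^\gamma-\vartheta A\,(a^\gamma+D^{2\kappa})
\]
satisfies $\LL\Psi\le-\frac\vartheta4D^{2\kappa}$ in $\mathcal G_\eta$ for all $\eta\le\eta_0$.
\end{lemma}

\begin{proof}
We have $\log Y=2p^2\log D+p\log R-p\log a$. Lemma~\ref{lem:two} gives
\[
\LL Y\le Y\big(-p\mu+Cp^2+Cp\eps+Ca/R\big),
\]
with $C$ independent of $p$. Fix $p$ so that $Cp\le\mu/2$, and take $\eta_0$ so small that $C\eps\le\mu/2$. This is the only place where $\mu>0$ is needed. Since $Ya/R\le D^{2\kappa}$, we obtain
\begin{equation}\label{eq:L1}
\LL Y\le C_1D^{2\kappa}.
\end{equation}
The constant $C_1\ge1$ may be enlarged below, and constants may now depend on $p$.

Put $\varrho=a^{3\kappa/4}+D^{1/2}$, so that $\eps\le\varrho$. For $j\in\{\kappa,2\kappa\}$, \eqref{eq:D} gives
\[
|\LL D^j|+|\nn(D^j)|\le CD^j(a/D+\eps)\le C(a^j+D^j\eps).
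\]
We may assume $\log(1/a)\ge1$. Since $D^\kappa\log(1/a)\le\frac12$ and $a^\kappa\log(1/a)\le Ca^{3\kappa/4}$, it follows that
\begin{equation}\label{eq:Dj}
\log(1/a)\big(|\LL D^j|+|\nn(D^j)|\big)\le C\varrho .
\end{equation}
The product rule, \eqref{eq:a} and~\eqref{eq:Dj} give $|\LL J|\le C\varrho$ and $|\nn(J)|^2\ge D^{2\kappa}q-C\varrho$. Therefore
\begin{equation}\label{eq:L2}
\LL(J-J^2)=(1-2J)\LL J-|\nn(J)|^2\le-D^{2\kappa}q+C_1\varrho .
\end{equation}
By~\eqref{eq:a},
\begin{equation}\label{eq:L3}
\LL a^\gamma=a^\gamma\big(\gamma\LL\log a+\tfrac12\gamma^2q\big)\ge\tfrac12\gamma^2a^\gamma q-C_1\varrho .
\end{equation}

The terms in $q$ vanish to leading order when $z$ and $z'$ are collinear, and the factor $A$ repairs this. By~\eqref{eq:A}, \eqref{eq:Dj}, \eqref{eq:L3} and $|\nn(a^\gamma)|=\gamma a^\gamma\sqrt q$,
\begin{align}
\LL\big(A(a^\gamma+D^{2\kappa})\big)&\ge(a^\gamma+D^{2\kappa})\big(1-C\sqrt{q+\eps}\big)-C\varrho\notag\\
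&\ge(a^\gamma+D^{2\kappa})\big(\tfrac12-C_1q\big)-C_1\varrho .\label{eq:L4}
\end{align}

Choose $\vartheta=\gamma^2/(2C_1)$ and $\vartheta'=\vartheta/(8C_1)$. When \eqref{eq:L1} and \eqref{eq:L2}--\eqref{eq:L4} are combined, the terms in $q$ have a nonpositive sum. Hence
\[
\LL\Psi\le-\frac\vartheta2(a^\gamma+D^{2\kappa})+\frac\vartheta8D^{2\kappa}+3C_1\varrho .
\]
Finally, $\varrho\le\eta^{\kappa/4}a^\gamma+\eta^{1/2-2\kappa}D^{2\kappa}$. The last term is therefore absorbed once $\eta_0$ is small enough.
\end{proof}

\subsection{Splitting of solutions}
\begin{proof}[Proof of Proposition~\ref{prop:split}]
By Theorem~\ref{thm1} and (P3), there are solutions $X,X'$ with the same noise, started at $x_0=(0,0)$ and at a point $(0,z_n)$ with $|z_n|=1/n$. Initially $a=D=R=1/n$. So for fixed $\eta\le\eta_0$ and large $n$ the pair starts in $\mathcal G_\eta$, and the initial value $\Psi_0$ tends to zero as $n\to\infty$. Put $\delta=\eta^\gamma+|\Psi_0|$, and let $\tau$ be the exit time from $\mathcal G_\eta$.

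In $\mathcal G_\eta$ we have
\begin{equation}\label{eq:lower}
\Psi+3\eta^\gamma\ge\tfrac12J+\vartheta'Y\ge0 .
\end{equation}
By Lemma~\ref{lem:lyap}, $\Psi+3\eta^\gamma+\frac\vartheta4\int D^{2\kappa}R^{-2}\ud t$ is a nonnegative local supermartingale on $[0,\tau)$. Hence
\begin{equation}\label{eq:clock}
\E\int_0^\tau D^{2\kappa}R^{-2}\,\ud t\le C\delta .
\end{equation}
The integrand is at least $1$ by~\eqref{eq:eps}, so $\E\tau\le C\delta$. We now consider the possible ways to exit.

First, $a_\tau>0$ almost surely. Indeed, by~\eqref{eq:a} and~\eqref{eq:eps}, the drift of $\log a$ is at most $CD^{2\kappa}R^{-2}$ in absolute value. By~\eqref{eq:clock} it is integrable on $[0,\tau)$. Since $\log a\le0$, the local martingale part of $\log a$ is bounded above on $[0,\tau)$ along almost every path. A continuous local martingale with this property has a finite limit. So $\log a$ has a finite limit at $\tau$.

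Second, Fatou's lemma and~\eqref{eq:lower} give $\E(\frac12J_\tau+\vartheta'Y_\tau)\le C\delta$. Thus the probability that $J_\tau=\frac12$ or $Y_\tau=1$ is at most $C\delta$.

Third, $|y|^2$ starts at zero and has bounded drift. Thus $\PP(|y_\tau|=\rho_0)\le C\,\E\tau\le C\delta$.

The only remaining possibility is $D_\tau=\eta$. The Fermi coordinates are bi-Lipschitz, so for every $T>0$
\[
\PP\Big(\sup_{t\le T}\operatorname{dist}(X_t,X'_t)\ge\eta/C\Big)\ge1-C(1+T^{-1})\,\delta .
\]
By Lemma~\ref{lem:limit}, a subsequence of these pairs converges in law to a pair of solutions from $x_0$ with the same noise. The pairs, and hence the subsequence, do not depend on $\eta$ or $T$. The event above is closed, so the limit satisfies the same bound with $\delta=\eta^\gamma$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) By Proposition~\ref{prop:collision}(i) below, every solution stays in the regular set. The coefficients are smooth there, so pathwise uniqueness holds. Apply (P3).

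(ii) Choose $\alpha$ with $\beta\bar m_\alpha<2$. The matrix $\Sigma E$ is invertible, so $B$ can be recovered from $X$ by stochastic integration. By Theorem~\ref{thm1}, the joint law $\mathbf P_x$ of $(X,B)$ is therefore determined by the initial point $x$.

Suppose that $X|_{[0,T]}=\Phi(B)$ under $\mathbf P_x$ for some measurable $\Phi$. Then every weak solution from $x$ satisfies the same identity, and any two with the same noise agree on $[0,T]$. By Proposition~\ref{prop:split}, this is impossible for $x\in\NN$, whatever the value of $T$.

Now let $x$ be arbitrary and suppose again that $X|_{[0,T]}=\Phi(B)$. By Proposition~\ref{prop:collision}(ii), there is a compact subset of $\NN$ whose hitting time $\tau$ satisfies $\mathbf P_x(\tau<T/2)>0$. On this event, condition on the past of $(X,B)$ at time $\tau$. By (P2), the pair $(X_{\tau+\cdot},B_{\tau+\cdot}-B_\tau)$ has conditional law $\mathbf P_{X_\tau}$. Under the conditional law, $\tau$ and $B|_{[0,\tau]}$ are constant. So the identity $X|_{[0,T]}=\Phi(B)$ expresses $X_{\tau+\cdot}|_{[0,T/2]}$ as a function of $B_{\tau+\cdot}-B_\tau$. This contradicts the previous paragraph, since $X_\tau\in\NN$.

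Thus $X|_{[0,T]}$ is not a function of $B$. Two copies of $X$ that are conditionally independent given $B$ then differ on $[0,T]$ with positive probability. By (P3), pathwise uniqueness fails.
\end{proof}

\section{Collision and non-collision}\label{sec:collision}
The following criterion concerns only the radial equation~\eqref{eq:radial}. It is essentially known~\cite{De,Sc}. We include a short proof of the form used above.

\begin{proposition}\label{prop:collision}
\begin{enumerate}
\item[(i)] If $\beta m_*\ge2$ and $\sigma_0\in\fa_+$, then almost surely $\sigma_t\in\fa_+$ for all $t$.
\item[(ii)] Let $\alpha$ be simple with $\beta\bar m_\alpha<2$, and let $F$ be the face on which $\alpha$ is the only vanishing simple root. For every initial point and every $T>0$, $\sigma_t$ visits $F$ before time $T$ with positive probability.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\sum'$ and $\prod'$ run over the indivisible positive roots. Each such root is conjugate to a simple root, so $\bar m_\alpha\ge c^2$ for all of them. Before the first collision, the drift of $S(\sigma_t)$ is
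\[
\frac{c^2}2\Delta S+\frac12|\nabla S|^2=\frac12{\sum}'\,\frac{\bar m_\alpha(\bar m_\alpha-c^2)|\alpha|^2}{\alpha(H)^2}+b(H),
\]
where this equation defines $b$.

The function $b$ extends to a Weyl-invariant function on the complement of the walls in $\fa$. The double poles have been removed, so $b\prod'\alpha$ is real analytic on $\fa$. This product is odd under each reflection, and is therefore divisible by $\prod'\alpha$. Hence $b$ is locally bounded, and the drift is bounded below on bounded sets.

Since $S$ is bounded above on bounded sets, the local martingale part of $S(\sigma_t)$ is pathwise bounded above up to any finite collision time. It therefore has a finite limit at that time, and $S(\sigma_t)$ stays bounded below. But $S\to-\infty$ at a collision. (This is McKean's argument.)

(ii) The process is regular at almost every time. By the Markov property we may thus assume that $\sigma_0\in\fa_+$. Distinct simple roots have nonpositive inner product. So the segment from $\sigma_0$ to its orthogonal projection on $\ker\alpha$ lies in $\St F$.

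Put $r=\alpha(H)/|\alpha|$. On a compact neighbourhood of this segment in $\St F$, the drift $\frac12\nabla S$ is the sum of $\frac{\bar m_\alpha}{2r}\nabla r$ and a bounded term. Remove the bounded term by Girsanov's theorem. Until the exit from the neighbourhood, $r_t/c$ is then a Bessel process of dimension $1+\bar m_\alpha/c^2<2$, and the component in $\ker\alpha$ is an independent Brownian motion.

With positive probability, the Bessel process reaches zero before time $T$ without rising much above its initial value, while the Brownian motion stays near its own. On this event $\sigma_t$ visits $F$. The two measures are equivalent, and the claim follows.
\end{proof}

\end{document}
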